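\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=black,citecolor=black}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\RO}{\mathrm{O}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Hom}{\mathrm{Hom}}
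\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Inseparable trilinear forms and the symmetric cube]{Trilinear Forms for an Inseparable Cubic Extension and the Central Value of the Symmetric Cube $L$-Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Prasad's dichotomy and the analogue of Jacquet's central value conjecture for the inseparable cubic extension $E/F$ of a local or global field of characteristic three. The triple product is replaced by the symmetric cube. In particular, for a cuspidal representation $\Pi$ of $\PGL_2$ over $E$, the value $L(\frac12,\Pi,\Sym^3)$ is nonzero if and only if a Jacquet-Langlands transfer of $\Pi$ has a nonzero period over a quaternion algebra defined over the field of cubes $F$.
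\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The oldest result on invariant trilinear forms is the Clebsch-Gordan rule. A tensor product of three irreducible representations of $\SO_3(\mathbb{R})$ carries at most one invariant linear form up to scalars, and the triangle inequalities for the highest weights decide whether there is one. Over a non-archimedean field the inequalities are replaced by a root number, and the statement becomes uniform once the two quaternion algebras are considered together.

Let $F$ be a non-archimedean local field or a global field, and let $E$ be a commutative $F$-algebra of dimension three which is a product of fields. For a quaternion algebra $D$ over $F$, put $D_E=D\otimes_FE$ and
$$
H_D=D^\times/F^\times\subset G_D=D_E^\times/E^\times .
$$
When $F$ is local, put $\eps(D)=1$ if $D$ is split and $\eps(D)=-1$ otherwise. For an irreducible generic representation $\pi$ of $\PGL_2(E)$, let $\pi^D$ be its Jacquet-Langlands transfer to $G_D$, taken to be zero if it does not exist, and set
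$$
m_D(\pi)=\dim\Hom_{H_D}(\pi^D,\BC).
$$
When $F$ is global and $\Pi$ is a cuspidal representation of $\PGL_2(\BA_E)$, define $\Pi^D$ in the same way and set
$$
\CP_D(\vphi)=\int_{H_D(F)\bs H_D(\BA_F)}\vphi(h)\ud h,\quad \vphi\in\Pi^D .
$$

\begin{prob}\label{prob}
Determine $m_D(\pi)$ in terms of the $L$-parameter of $\pi$, and characterize the non-vanishing of $\CP_D$ in terms of a central $L$-value.
\end{prob}

For \'etale $E$, the answer involves the eight dimensional triple product representation of the $L$-group. Locally, D. Prasad (\cite{P90}, \cite{P92}) showed that the two multiplicities add up to one. The root number criterion was obtained in many cases in those papers, and over $p$-adic fields it was completed in \cite{P07}, \cite{PS} and \cite{Gan}.

The global criterion was conjectured by H. Jacquet for $E=F\times F\times F$. Over number fields it was proved by M. Harris and S. Kudla (\cite{HK91}, \cite{HK04}), extended to \'etale $E$ by Prasad and R. Schulze-Pillot (\cite{PS}), and refined to an exact formula by A. Ichino (\cite{I08}). A function field version for $E=F\times F\times F$ is due to F.-T. Wei (\cite{W14}).

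One kind of cubic field lies outside this theory. If $F$ has characteristic three, it has a unique inseparable cubic extension $E=F^{1/3}$. In this case the Weil restriction of $\PGL_2$ from $E$ to $F$ is not reductive, the trace from $E$ to $F$ is zero, and there is no triple product representation.

The goal of this paper is to solve Problem \ref{prob} for that extension. The answer is governed by the symmetric cube. From now on $F$ has characteristic three and $E=F^{1/3}$. Every local or global field of characteristic three occurs as $E$, with $F$ its subfield of cubes.

\begin{thm}\label{thm:local}
Let $F$ be local, and let $\pi$ be an irreducible generic representation of $\PGL_2(E)$ with $L$-parameter $\phi_\pi$. Then
$$
m_D(\pi)=\begin{cases}1,&\text{if }\eps(D)=\eps(\frac12,\Sym^3\phi_\pi),\\ 0,&\text{otherwise.}\end{cases}
$$
\end{thm}

\begin{thm}\label{thm:global}
Let $F$ be global, and let $\Pi$ be a cuspidal automorphic representation of $\PGL_2(\BA_E)$. The following are equivalent.
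\begin{enumerate}
\item $L(\frac12,\Pi,\Sym^3)\neq0$.
\item There is a quaternion algebra $D$ over $F$ such that $\CP_D$ is nonzero on $\Pi^D$.
\end{enumerate}
When they hold, $D$ is unique, and $\eps(D_v)=\eps(\frac12,\Sym^3\phi_{\Pi_v})$ for every place $v$.
\end{thm}

There is no condition on the ramification of $\Pi$, and $D$ is allowed to be split. As a by-product, there are infinitely many $\Pi$ with $L(\frac12,\Pi,\Sym^3)\neq0$ and with prescribed supercuspidal components at finitely many places (Proposition \ref{pro:globalize}).

An integral representation of the symmetric cube $L$-function was found by D. Bump, D. Ginzburg and J. Hoffstein (\cite{BGH}), and its central value was related to periods by Ginzburg, D. Jiang and S. Rallis (\cite{GJR}). Both works use cubic metaplectic covers. These require three cube roots of unity, so they are not available in characteristic three. Our results are complementary to theirs: they involve only linear groups, and they say nothing in other characteristics. We prove a criterion for non-vanishing, and do not make the constant in the underlying identity explicit.
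\newline

\paragraph{\textbf{The proof}}

Any nonzero $F$-linear form on $E$ can take the place of the trace in the construction of P. Garrett (\cite{Gar}) and of I. Piatetski-Shapiro and Rallis (\cite{PSR}). It embeds $\PGL_2(E)$ into $\mathrm{PGSp}_6(F)$, and a cusp form can then be integrated against the Siegel Eisenstein series $\CE(g,f_s)$. The new calculation is that of the Euler factors. Every place is totally ramified in $E/F$, and the unramified integral turns out to be the generating series for the covariants of a binary cubic form (Appendix \ref{sec:app}).

\begin{thm}[Section \ref{sec:identity}]\label{thm:RS}
For factorizable $\vphi\in\Pi$ and $f_s$, and a sufficiently large finite set $S$ of places,
$$
\int_{[\PGL_{2,E}]}\vphi(g)\CE(g,f_s)\ud g=
\frac{L^S(\frac{s+1}{2},\Pi,\Sym^3)}{\zeta_F^S(s+2)\zeta_F^S(2s+2)}\prod_{v\in S}Z(W_v,f_{s,v}).
$$
\end{thm}

The passage from this integral to periods follows the seesaw argument of Harris and Kudla. It needs the Siegel-Weil formula, which over function fields was proved for anisotropic spaces by Wei (\cite{W15}). Since the split quaternion algebra is needed as well, Section \ref{sec:SW} proves the required case directly, by the method of Kudla and Rallis (\cite{KR88}) with a Hecke operator as in \cite{I01}.

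Locally, the sum of the multiplicities over the two inner forms is controlled by a single degenerate principal series, as in \cite{HK04} and \cite{Gan}.

\begin{thm}[Section \ref{sec:mult}]\label{thm:sum}
For $\pi$ as in Theorem \ref{thm:local}, $\sum_Dm_D(\pi)=1$.
\end{thm}

The sign is then found by the global method of Prasad (\cite{P07}), with a Poincar\'e series as in \cite{PS}. Total ramification makes it easy to control the auxiliary place (Section \ref{sec:end}).
\newline

\paragraph{\textbf{Notation and conventions}}
\begin{itemize}
\item Representations are smooth and complex. $\CS(X)$ is the space of locally constant functions of compact support on $X$.
\item For local $F$, the residue fields of $F$ and $E$ have the same cardinality $q$, and $\varpi$ is a uniformizer of $E$. We write $|\cdot|$ for the normalized absolute value of $F$, so that $|a|_E=|a|^3$ for $a\in F$.
\item For global $F$, put $\BA=\BA_F$. Then $\BA_E=\BA\otimes_FE$, and $E_v=F_v\otimes_FE=F_v^{1/3}$ for every place $v$. Square brackets denote automorphic quotients.
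\item $\psi$ is a nontrivial character of $F$, resp. of $\BA/F$. We fix a nonzero $F$-linear form $\lambda:E\to F$ and put $E_0=\ker\lambda$ and $\psi_E=\psi\circ\lambda$. Under the nondegenerate pairing $\lambda(xy)$, the orthogonal complement of $E_0$ is $F$.
\item $G=\PGL_2(E)$ and $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, with $N=u(E)$ and $N_0=u(E_0)$. Whittaker models are taken with respect to $\psi_E$.
\item By \cite{Laf}, a cuspidal $\Pi$ is tempered at every place and corresponds to a pure Galois representation, compatibly with the local correspondence. Hence $L(s,\Pi,\Sym^3)$ is a rational function of a suitable exponential of $s$, it is regular at $s=\frac12$, and its functional equation has sign $\prod_v\eps(\frac12,\Sym^3\phi_{\Pi_v})$ (\cite{Del}). Its local factors are finite and nonzero at $s=\frac12$.
\end{itemize}

\section{The dual pairs}\label{sec:pairs}

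In this section the groups and the Weil representations are introduced, and the results quoted from the theory of theta correspondence are stated.

\subsection{Definitions}

Regard the space of row vectors $E\oplus E$ as a six dimensional symplectic space over $F$, with the form
$$
\langle(x,y),(x',y')\rangle=\lambda(xy'-yx').
$$
Let $\Sp\subset\GSp$ be its isometry and similitude groups, acting on the right, and let $\nu$ be the multiplier. The group
$$
\wt G=\{g\in\GL_2(E)\mid \det g\in F^\times\}
$$
is contained in $\GSp(F)$, and $\nu=\det$ on it. The identity $x=x^3x^{-2}$ shows that $E^\times=F^\times E^{\times2}$, and that $x^2\in F$ implies $x\in F$. Therefore
$$
\wt G/F^\times=G .
$$
The same holds for adelic points, and for integral points in the local case.

Let $P$ be the stabilizer in $\GSp$ of the Lagrangian $Y=0\oplus E$. A basis of $E$ over $F$ identifies its unipotent radical with the space $\Sigma$ of symmetric $3\times3$ matrices, through $b\mapsto n(b)$. Let $w$ be the usual Weyl element. Let $I(s)$ be the space of smooth functions $f$ on the local or adelic points of $\GSp$ such that
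$$
f(pg)=\big(|\nu(p)|^{3/2}\,|\det(p|_Y)|^{-1}\big)^{s+2}f(g),\quad p\in P .
$$
The center acts trivially on $I(s)$, and $f$ is determined by its restriction to $\Sp$. The symbol $f_s$ denotes a holomorphic section.

\subsection{Weil representations}

Let $V$ be the algebra $D$ equipped with its reduced norm. The maps $x\mapsto axb^{-1}$ identify $\GSO(V)/F^\times$ with $H_D\times H_D$. The main involution $\iota$ lies in $\RO(V)$, has determinant $-1$, and interchanges the two factors. The same holds for $D_E$ and $G_D$.

We have $D_E=V^3$. Let $Q:V^3\to\Sigma$ send a triple to its Gram matrix. In the Weil representation $\omega$ of $\Sp\times\RO(V)$ on $\CS(V^3)$, the group $\RO(V)$ acts linearly and $n(b)$ acts through multiplication by $\psi(\tr\, bQ(x))$. Extend $\omega$ to the pairs $(g,h)\in\GSp\times\GO(V)$ with $\nu(g)=\nu(h)$ by
$$
\omega(\diag(1,\nu(h)),h)\Phi(x)=|\nu(h)|^{-3}\Phi(h^{-1}x).
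$$
The same space carries the Weil representation attached to $\psi_E$ of the pairs in $\GL_2(E)\times\GO(D_E)$ with equal multipliers. The two actions agree on the pairs in $\wt G\times\GO(V)$. Indeed they are built from the same Heisenberg representation, $\SL_2(E)$ is perfect, and $|\nu|^{-3}=|\nu|_E^{-1}$.

Set $f_\Phi(g)=\omega(g,h)\Phi(0)$, where $h$ is any element with $\nu(h)=\nu(g)$. Then $f_\Phi\in I(0)$, and
\begin{equation}\label{eq:bigcell}
f_\Phi(wn(b))=\gamma_D\int_{V^3}\Phi(x)\psi(\tr\,bQ(x))\ud x ,
\end{equation}
where $\gamma_D$ is a Weil index, equal to $1$ in the adelic case. The functions $f_\Phi$ form a subrepresentation $I_D$ of $I(0)$.

\begin{thm}[Rallis; see {\cite[Chapitre 3, IV]{MVW}}]\label{thm:rallis}
For local $F$, the map $\Phi\mapsto f_\Phi$ identifies $I_D$ with the space of $\RO(V)$-coinvariants of $\CS(V^3)$.
\end{thm}

For local $F$, put $\Theta_D(\pi)=(\CS(D_E)\otimes\pi)_{\SL_2(E)}$. An element $h\in\GO(D_E)$ acts on it by $\omega(g,h)\otimes\pi(g)$, for any $g$ with $\det g=\nu(h)$. For global $F$ and $\vphi\in\Pi$, put
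$$
\theta(g,h;\Phi)=\sum_{x\in D_E}\omega(g,h)\Phi(x),\qquad
\theta(\vphi,\Phi)(h)=\int_{[\SL_{2,E}]}\theta(g_1g,h;\Phi)\vphi(g_1g)\ud g_1 .
$$
The following is the realization of the Jacquet-Langlands correspondence by theta series (\cite{JL}, \cite{Sh}; see also \cite{CW} for function fields of odd characteristic). It concerns only the field $E$.

\begin{thm}\label{thm:shimizu}
\begin{enumerate}
\item Let $F$ be local and $\pi$ be irreducible and generic. If $D$ is a division algebra, or if $\pi$ is supercuspidal, then $\Theta_D(\pi)\simeq\pi^D\boxtimes\pi^D$ as a representation of $\GSO(D_E)$.
\item Let $F$ be global. The restrictions of the functions $\theta(\vphi,\Phi)$ to $\GSO(D_E)(\BA_E)$ span $\Pi^D\otimes\Pi^D$.
\end{enumerate}
\end{thm}

\subsection{The degenerate principal series}

Let $F$ be local. Write $D^+$ for the split quaternion algebra and $D^-$ for the division algebra. Let $\CB$ be the set of $\beta\in\CS(\Sigma)$ for which $\wh\beta(T)=\int\beta(b)\psi(\tr\,bT)\ud b$ vanishes at every singular $T$. For $f\in I(0)$, put $(\beta*f)(g)=\int\beta(b)f(gn(b))\ud b$. In characteristic zero, the second part of the next lemma is in \cite{KR92}.

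\begin{lem}\label{lem:degenerate}
\begin{enumerate}
\item If $\beta*f=0$ for every $\beta\in\CB$, then $f=0$.
\item $I(0)=I_{D^+}\oplus I_{D^-}$.
\end{enumerate}
\end{lem}
\begin{proof}
The representation $I(0)$ is admissible and unitary, and the norm of $f$ is the $L^2$-norm of $b\mapsto f(wn(b))$. Let $\wh f\in L^2(\Sigma)$ be the Fourier transform of this function with respect to $\psi^{-1}$. Then $\wh{\beta*f}=\wh\beta\,\wh f$. As the singular matrices have measure zero, (1) follows.

The map $Q$ is submersive over the nonsingular matrices, and the preimage of the singular ones has measure zero. By \eqref{eq:bigcell}, $\gamma_D^{-1}\wh{f_\Phi}$ is the integral of $\Phi$ along the fibers of $Q$. A nonsingular $T$ is represented by exactly one of $D^+$ and $D^-$, namely the one isometric to $T\oplus\langle\det T\rangle$. Hence $I_{D^+}$ and $I_{D^-}$ are orthogonal. The image of their sum in $L^2(\Sigma)$ contains every locally constant function with compact support in the nonsingular matrices. So the sum is dense in $I(0)$, and by admissibility it is all of $I(0)$.
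\end{proof}

\section{The local zeta integral}\label{sec:zeta}

In this section we determine the orbits of $G$ on Lagrangian subspaces, and show that the zeta integral is the only invariant pairing between $I(0)$ and a tempered representation.

\subsection{Orbits}

Here $F$ may be local or global. Put $Y_0=F\oplus E_0$. It is a Lagrangian, and we fix $\delta\in\Sp(F)$ with $Y\delta=Y_0$.

\begin{lem}\label{lem:orbits}
The group $G$ has two orbits on the set of Lagrangians, those of $Y$ and of $Y_0$. The stabilizer of $Y$ is the upper triangular Borel subgroup. The stabilizer of $Y_0$ is
$$
B_0=\{\diag(a,1)\mid a\in F^\times\}\ltimes N_0 .
$$
\end{lem}
\begin{proof}
The orbit of $Y$ consists of the $E$-lines. Let $L$ be any other Lagrangian. The determinant gives an $F$-linear map $\wedge^2_FL\to E_0$ from a space of dimension three to a space of dimension two. It has a kernel, and every element of $\wedge^2_FL$ is decomposable. Hence $L$ meets some $E$-line in an $F$-plane, and we may assume that this line is $Y$.

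Every $F$-plane in $E$ has the form $cE_0$. After applying $\diag(c,c^{-1})$, we have $L\cap Y=0\oplus E_0$. The first coordinates of the vectors of $L$ are then orthogonal to $E_0$, so they lie in $F$. Thus $L=F(1,b)+(0\oplus E_0)=Y_0u(b)$ for some $b\in E$.

For $L=Y_0$ the above map is onto, so $Y$ is the only $E$-line meeting $Y_0$ in a plane. An element of $\wt G$ which fixes $Y_0$ therefore has the form $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$. Such a matrix fixes $Y_0$ exactly when $a,d\in F^\times$ and $b\in E_0$.
\end{proof}

\subsection{Definition and uniqueness}

Let $F$ be local and let $\pi$ be an irreducible tempered representation of $G$. For $W$ in its Whittaker model, define
$$
Z(W,f_s)=\int_{N_0\bs G}W(g)f_s(\delta g)\ud g .
$$
Call the data \emph{unramified} if $\psi$ has conductor $\CO_F$, the lattice $\CO_E$ is self-dual for $\lambda(xy)$, the element $\delta$ preserves $\CO_E\oplus\CO_E$, and $W$, $f_s$ are spherical with value $1$ at the identity. In that case the measure gives volume one to the image of $\PGL_2(\CO_E)$.

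\begin{pro}\label{pro:zeta}
\begin{enumerate}
\item The integral $Z(W,f_s)$ is absolutely convergent and holomorphic for $\mathrm{Re}(s)>-1$.
\item For unramified data,
$$
Z(W,f_s)=\frac{L(\frac{s+1}2,\Sym^3\phi_\pi)}{\zeta_F(s+2)\zeta_F(2s+2)} .
$$
\item The space $\Hom_G(\pi\otimes I(0),\BC)$ has dimension one, and $Z$ is a basis.
\end{enumerate}
\end{pro}
\begin{proof}
Parts (1) and (2) are proved in Appendix \ref{sec:app}. For (3), filter $I(0)$ by the two orbits of Lemma \ref{lem:orbits}. The closed orbit gives the normalized induced representation of $|\cdot|_E^{1/2}$. Its only irreducible quotient is trivial, so it has no nonzero invariant pairing with $\pi$.

The open orbit gives the unnormalized compact induction from $B_0$ of the character $\diag(a,1)\mapsto|a|$. Conjugation by $\diag(a,1)$ multiplies the measure of $N_0$ by $|a|^2$. By Frobenius reciprocity, the invariant pairings of this piece with $\pi$ correspond to the linear forms $\ell$ on $\pi_{N_0}$ such that
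$$
\ell\circ\pi(\diag(a,1))=|a|\,\ell,\quad a\in F^\times .
$$
The Kirillov model gives an exact sequence $0\to\CS(E^\times)\to\pi\to\pi_N\to0$. On taking $N_0$-coinvariants it becomes
$$
0\to\CS(F^\times)\to\pi_{N_0}\to\pi_N\to0 .
$$
Since $\pi$ is tempered, the characters of $F^\times$ occurring in $\pi_N$ have absolute value $|a|^e$ with $e\geq\frac32$. So $\ell$ is determined by its restriction to $\CS(F^\times)$, which is unique up to a scalar. The dimension in (3) is therefore at most one.

If $f$ is supported on the open orbit, then $Z(W,f)$ is the integral over $B_0\bs G$ of $f(\delta g)\ell_0(\pi(g)W)$, where
$$
\ell_0(W)=\int_{F^\times}W(\diag(a,1))|a|^{-1}\ud^\times a .
$$
The form $\ell_0$ is nonzero on $\CS(E^\times)$. Choosing $f$ with small support shows that $Z\neq0$.
\end{proof}

\section{The sum of the multiplicities}\label{sec:mult}

In this section $F$ is local. We prove Theorem \ref{thm:sum}, together with its relation to the zeta integral.

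\subsection{Non-supercuspidal representations}

\begin{pro}\label{pro:nonsc}
Theorem \ref{thm:local} holds when $\pi$ is not supercuspidal.
\end{pro}
\begin{proof}
Put $H=\PGL_2(F)$. It acts transitively on $E\setminus F$, because $1,x,x',xx'$ are linearly dependent over $F$ for any $x,x'\in E$. It acts freely, because every element of $E\setminus F$ has degree three. Let $i_G(\chi)$ be the normalized principal series attached to a character $\chi$ of $E^\times$. The two orbits of $H$ on $\mathbb{P}^1(E)$ give an exact sequence
$$
0\to\CS(H)\to i_G(\chi)|_H\to i_H(\chi|_{F^\times}|\cdot|)\to0 .
$$
Suppose that $|\chi|=|\cdot|_E^\sigma$ with $\sigma\geq0$. The exponent of the last term is $3\sigma+1\geq1$, while the trivial representation has exponents $\pm\frac12$. Their cuspidal supports differ, so all $\Ext$ groups between them vanish. Hence
$$
\Hom_H(i_G(\chi),\BC)\simeq\Hom_H(\CS(H),\BC)\simeq\BC .
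$$

An irreducible principal series $\pi$ can be written with $\sigma\geq0$. So $m_{D^+}(\pi)=1$, and $m_{D^-}(\pi)=0$ as there is no transfer. Here $\Sym^3\phi_\pi=\chi^3\oplus\chi\oplus\chi^{-1}\oplus\chi^{-3}$ has root number $\chi^3(-1)\chi(-1)=1$.

Now let $\pi=\St\otimes\eta$ with $\eta^2=1$. As $F^\times=E^{\times3}$, the character $\eta$ is trivial on $F^\times$ only if $\eta=1$. Thus $m_{D^-}(\pi)$ is $1$ for $\eta=1$ and $0$ otherwise. Consider
$$
0\to\pi\to i_G(\eta|\cdot|_E^{1/2})\to\eta\circ\det\to0 .
$$
Finite dimensional representations of $H$ factor through the finite group $F^\times/F^{\times2}$, so $\Ext^1_H(\eta\circ\det,\BC)=0$. It follows that $m_{D^+}(\pi)=1-m_{D^-}(\pi)$. Finally, $\Sym^3\phi_\pi$ is the twist by $\eta$ of the four dimensional special representation. Its root number is $(-\eta(\varpi))^3$ for unramified $\eta$, and $\eta(-1)^2=1$ for ramified $\eta$. It equals $-1$ exactly when $\eta=1$.
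\end{proof}

\subsection{The theorem}

The following proposition and Proposition \ref{pro:nonsc} together give Theorem \ref{thm:sum}.

\begin{pro}\label{pro:sum}
Let $\pi$ be irreducible and tempered. Then $m_{D^+}(\pi)+m_{D^-}(\pi)=1$. Moreover, $Z$ is nonzero on $\pi\otimes I_D$ if and only if $m_D(\pi)=1$.
\end{pro}
\begin{proof}
Put $\CH_D=\Hom_G(\pi\otimes I_D,\BC)$. By Lemma \ref{lem:degenerate} (2) and Proposition \ref{pro:zeta} (3),
\begin{equation}\label{eq:sum}
\dim\CH_{D^+}+\dim\CH_{D^-}=1,
\end{equation}
and each $\CH_D$ is spanned by the restriction of $Z$. It suffices to show that $\dim\CH_D=m_D(\pi)$. By Theorem \ref{thm:rallis},
$$
\CH_D=\Hom_{\GO(V)}(\Theta_D(\pi),\BC),
$$
where $\GO(V)$ is the group of $F$-points.

Let $D=D^-$. Every triple in $V^3$ is fixed by the reflection in a nonzero vector orthogonal to it. So the compact groups $\SO(V)$ and $\RO(V)$ have the same orbits on $V^3$, and hence the same invariant distributions. We may therefore replace $\GO(V)$ by $\GSO(V)$, and Theorem \ref{thm:shimizu} (1) gives $\dim\CH_{D}=m_D(\pi)^2$. By \eqref{eq:sum} this number is $m_D(\pi)$. When $\pi$ is not supercuspidal, the assertion for $D^+$ now follows from \eqref{eq:sum} and Proposition \ref{pro:nonsc}.

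It remains to treat $D=D^+$ with $\pi$ supercuspidal. Then $\Theta_D(\pi)=\pi\boxtimes\pi$, and by Schur's lemma $\iota$ acts by $\pm1$ times the interchange of the factors. We claim that the sign is $+1$. Consider
$$
B(\Phi,W)=\int_{N\bs\SL_2(E)}W(\diag(-1,1)g)\,\omega(g)\Phi(1)\ud g ,
$$
where $1$ is the identity of $D_E=\mathrm{M}_2(E)$. The integrand has compact support, since $\pi$ is supercuspidal. The form $B$ factors through $\Theta_D(\pi)$. It is invariant under $\iota$ and under the diagonal $G$, since they fix the vector $1$.

To see that $B\neq0$, use the coordinates $g=\diag(a,a^{-1})\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)u(b)$ on the big cell. There $\omega(g)\Phi(1)$ is a nonzero constant times
$$
|a|_E^2\int_{\mathrm{M}_2(E)}\Phi(x)\psi_E(a\,\tr\, x+b\det x)\ud x .
$$
The map $(\tr,\det)$ is a surjective submersion from the non-scalar matrices to $E\oplus E$. So this expression can be any element of $\CS(E^\times\times E)$, and $B\neq0$. Thus $B$ is a nonzero invariant bilinear form on $\pi$. Such a form is symmetric, being a multiple of $\int\xi(a)\xi'(-a)\ud^\times a$ in the Kirillov model (\cite[\S2]{JL}). The claim follows.

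Consequently $\CH_D$ is the space of symmetric $H_D\times H_D$-invariant forms on $\pi\boxtimes\pi$. It is zero if $m_D(\pi)=0$, it has dimension one if $m_D(\pi)=1$, and it has dimension at least three otherwise. By \eqref{eq:sum}, $\dim\CH_D=m_D(\pi)$.
\end{proof}

\section{The Siegel-Weil formula}\label{sec:SW}

From now on $F$ is global. In this section the theta integral for $\SO(V)$ is identified with the value at $s=0$ of
$$
\CE(g,f_s)=\sum_{\gamma\in P(F)\bs\GSp(F)}f_s(\gamma g).
$$
This series has a meromorphic continuation which is holomorphic on the unitary axis (\cite[IV and VI]{MW}). In particular $f\mapsto\CE(\cdot,f)$ is an equivariant map on $I(0)$.

\subsection{Regularization}

Suppose that $D$ is split. Over $F$ or $F_v$, a hyperbolic pair $e,e^*$ gives a decomposition $V=\langle e\rangle\oplus V_0\oplus\langle e^*\rangle$. Let $t(a)$ act on the three summands by $a,1,a^{-1}$. The stabilizer of $\langle e\rangle$ in $\SO(V)$ is a Borel subgroup. Its unipotent radical $U$ has dimension two, and its torus is the product of $\{t(a)\}$ and $\SO(V_0)\simeq\GL_1$.

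\begin{defin}
A \emph{boundary form} at $v$ is a linear form $\ell$ on $\CS(V_v^3)$ such that, for some hyperbolic pair, $\ell\circ\omega(ut(a))=|a|^3\ell$ for all $u\in U(F_v)$ and $a\in F_v^\times$. A factorizable function $\Phi$ is \emph{regularized} if, for some $v$, its component $\Phi_v$ is killed by all boundary forms. When $D$ is a division algebra, every factorizable $\Phi$ is called regularized.
\end{defin}

The operators $\omega(g,h)$ permute the boundary forms, so they preserve the class of regularized functions.

\begin{lem}\label{lem:reg}
\begin{enumerate}
\item If $\Phi$ is regularized, then $h\mapsto\theta(1,h;\Phi)$ has compact support on $[\SO(V)]$.
\item For any factorizable $\Phi$, there are a place $v$ and a function $z\in\CS(\SO(V_v))$ of integral one such that $\omega(z)\Phi$ is regularized.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $D$ is split.

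(1) Fix a rational hyperbolic pair. For $y=(x^*,\xi)\in\BA^6$ and $x_0\in V_0(\BA)^3$, put
$$
\wt\Phi(y,x_0)=\int_{\BA^3}\Phi(xe+x_0+x^*e^*)\psi(x\cdot\xi)\ud x .
$$
By Poisson summation, $\theta(1,1;\Phi)$ is the sum of $\wt\Phi$ over the rational points. The element $t(a)$ sends $\wt\Phi$ to $|a|^3\wt\Phi(ay,x_0)$. The groups $U$ and $\SO(V_0)$ do not change the projection of the support to the variable $y$. At each place, evaluation at $(0,x_0)$ is a boundary form. So the terms with $y=0$ vanish for all translates of $\Phi$.

By reduction theory we may take $h=ut(a)a'k$. Here $a'\in\SO(V_0)(\BA)\simeq\BA^\times$, the element $k$ lies in a fixed compact group, and $|aa'|$ and $|a/a'|$ are bounded below. If $\theta(1,h;\Phi)\neq0$, then $ay$ lies in a fixed compact set for some nonzero rational $y$. By the product formula $|a|$ is bounded above. Hence $|a|$ and $|a'|$ are bounded above and below, and $h$ lies in a compact subset of $[\SO(V)]$.

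(2) Choose $v$ such that $\Phi_v$ is fixed by a hyperspecial subgroup of $\SO(V_v)$. Let $z_0$ be the element of the spherical Hecke algebra with Satake transform
$$
\prod_{i=1,2}(X_i+X_i^{-1}-q^2-q^{-2}).
$$
The modulus character of the Borel subgroup at $t(a)$ is $|a|^2$. So for a boundary form $\ell$, the function $h\mapsto\ell(\omega(h)\Phi_v)$, restricted to the torus and divided by the square root of the modulus character, is an eigenfunction of $X_1+X_1^{-1}$ with eigenvalue $q^2+q^{-2}$. By the Iwasawa decomposition, $\ell(\omega(z_0)\Phi_v)=0$. The trivial representation has Satake parameter $(q,1)$, so the integral of $z_0$ is nonzero. Let $z$ be the multiple of $z_0$ with integral one.
\end{proof}

\subsection{Fourier coefficients}

For a smooth function $A$ on $[\Sp]$ and $T\in\Sigma(F)$, put $A_T(g)=\int_{[\Sigma]}A(n(b)g)\psi(-\tr\,bT)\ud b$. Call $A$ \emph{singular} if $A_T=0$ whenever $\det T\neq0$.

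\begin{lem}\label{lem:singular}
Let $J$ be an $\Sp(F_v)$-subrepresentation of the local space $I(0)$ at $v$. An $\Sp(F_v)$-equivariant map $A$ from $J$ to the singular functions on $[\Sp]$ is zero.
\end{lem}
\begin{proof}
Let $\beta\in\CB$ and $f\in J$. If $g_v=1$, then $A(\beta*f)_T(g)=\wh\beta(T)A(f)_T(g)$, and this is zero for every $T$. So $A(\beta*f)$ vanishes on $\Sp(F)\Sp(\BA^v)$, which is dense by weak approximation. Thus $\beta*f\in\ker A$. The orthogonal complement of $\ker A$ in $J$ is a subrepresentation, so it is killed by every $\beta\in\CB$. It is zero by Lemma \ref{lem:degenerate} (1), and $\ker A=J$ by admissibility.
\end{proof}

For nonsingular $T$, let $\Omega_T=Q^{-1}(T)$. It is a torsor under $\SO(V)$. Its invariant gauge form $\mathrm{d}x/\mathrm{d}Q$ defines the local fiber measures, and their product is the Tamagawa measure.

\begin{lem}\label{lem:coefficient}
If $\det T\neq0$, then $\CE(\cdot,f_\Phi)_T(1)=\int_{\Omega_T(\BA)}\Phi$.
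\end{lem}
\begin{proof}
Take $\Phi$ factorizable, and let $f_s$ be the flat section through $f_\Phi$. Only the big cell contributes to a nonsingular coefficient. For large $\mathrm{Re}(s)$ the coefficient is therefore the product of the integrals
$$
J_v(s)=\int_{\Sigma(F_v)}f_{s,v}(wn(b))\psi(-\tr\,bT)\ud b .
$$
The function $f_{s,v}(wn(b))$ is invariant under $b\mapsto ab\,{}^ta$ for $a$ in a compact open subgroup of $\GL_3(F_v)$. Since $a\mapsto{}^taTa$ is submersive, the average of $\psi(-\tr\,bT)$ over this subgroup has compact support in $b$. So $J_v(s)$ may be computed over any sufficiently large ball, and it is a polynomial in $q^{\pm s}$. By \eqref{eq:bigcell} and Fourier inversion,
$$
J_v(0)=\gamma_{D_v}\int_{\Omega_T(F_v)}\Phi_v .
$$
For almost all $v$, the same computation for the split space of dimension $4+2r$ shows that $J_v(r)$ is the normalized number of representations of $T$ by that space over the residue field. By the orders of the finite orthogonal groups, this number is $(1-q^{-r-2})(1-q^{-2r-2})$. This holds for all integers $r\geq0$, so
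$$
J_v(s)=\zeta_{F_v}(s+2)^{-1}\zeta_{F_v}(2s+2)^{-1}.
$$
The Euler product converges absolutely for $\mathrm{Re}(s)>-\frac12$, and can be evaluated at $s=0$.
\end{proof}

\subsection{The formula}

\begin{pro}\label{pro:SW}
Let $\Phi$ be regularized. For $g\in\GSp(\BA)$ and $h\in\GSO(V)(\BA)$ with $\nu(g)=\nu(h)$,
$$
\CE(g,f_\Phi)=\int_{[\SO(V)]}\theta(g,h_1h;\Phi)\ud h_1 ,
$$
where $\mathrm{d}h_1$ is the Tamagawa measure.
\end{pro}
\begin{proof}
Replacing $\Phi$ by $\omega(g,h)\Phi$, we may assume $g=1$ and $h=1$. For $g_1\in\Sp(\BA)$, let $I(g_1,\Phi)$ be the integral of $\theta(g_1,\cdot\,;\Phi)$ over $[\SO(V)]$. It converges by Lemma \ref{lem:reg} (1). For nonsingular $T$, unfolding gives
$$
I(\cdot,\Phi)_T(g_1)=\int_{\Omega_T(\BA)}\omega(g_1)\Phi .
$$
If $\Omega_T(F)$ is empty, both sides vanish by the Hasse-Minkowski theorem. By Lemma \ref{lem:coefficient}, the function $A(\Phi)=\CE(\cdot,f_\Phi)-I(\cdot,\Phi)$ is singular.

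Choose a place $v$, different from the one used for regularization, at which $\Phi_v$ is fixed by $\iota$. The map
$$
\Phi'\in\CS(V_v^3)\mapsto A\big(\Phi^v\otimes(\Phi'+\omega(\iota)\Phi')\big)
$$
is $\RO(V_v)$-invariant and $\Sp(F_v)$-equivariant. It factors through $I_{D_v}$ by Theorem \ref{thm:rallis}, so it is zero by Lemma \ref{lem:singular}. Taking $\Phi'=\Phi_v$ gives $A(\Phi)=0$.
\end{proof}

\section{The period identity}\label{sec:identity}

In this section the global integral is evaluated in two ways.

\subsection{Unfolding}

\begin{proof}[Proof of Theorem \ref{thm:RS}]
The cusp form $\vphi$ has compact support on $[\PGL_{2,E}]$. For large $\mathrm{Re}(s)$, split the sum defining $\CE$ according to Lemma \ref{lem:orbits}. The orbit of $Y$ contributes zero, because $\vphi$ is cuspidal. The orbit of $Y_0$ contributes the integral of $\vphi(g)f_s(\delta g)$ over $B_0\bs\PGL_2(\BA_E)$.

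Let $W=\prod_vW_v$ be the Whittaker function of $\vphi$. The character $\psi_E(a\,\cdot)$, with $a\in E$, is trivial on $E_0\otimes\BA$ exactly when $a\in F$. Hence
$$
\int_{[N_0]}\vphi(ng)\ud n=\sum_{a\in F^\times}W(\diag(a,1)g).
$$
The sum unfolds against the torus of $B_0$, which leaves
$$
\int_{N_0(\BA)\bs\PGL_2(\BA_E)}W(g)f_s(\delta g)\ud g=\prod_vZ(W_v,f_{s,v})
$$
for compatible measures. This converges absolutely for large $\mathrm{Re}(s)$, by Section \ref{sec:conv}. The data are unramified at almost all places. The theorem follows from Proposition \ref{pro:zeta} (2) and analytic continuation.
\end{proof}

\subsection{The seesaw}

\begin{pro}\label{pro:period}
The form $\CP_D$ is nonzero on $\Pi^D$ if and only if $L(\frac12,\Pi,\Sym^3)\neq0$ and $m_{D_v}(\Pi_v)=1$ for every $v$.
\end{pro}
\begin{proof}
The period converges, since cusp forms are bounded and $[H_D]$ has finite volume. We show that there is a constant $c\neq0$, depending only on the measures, such that for factorizable $\vphi$ and $\Phi$
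\begin{equation}\label{eq:main}
(\CP_D\otimes\CP_D)(\theta(\vphi,\Phi))=c\,\frac{L^S(\frac12,\Pi,\Sym^3)}{\zeta_F^S(2)^2}\prod_{v\in S}Z(W_v,f_{\Phi_v}).
\end{equation}
Both sides are invariant under the action of $\SO(V)(\BA)$ on $\Phi$. By Lemma \ref{lem:reg} (2) we may assume that $\Phi$ is regularized.

Let $C=\BA^\times/F^\times\BA^{\times2}$, a compact group. For $x\in C$, choose $g_x\in\wt G(\BA)$ and $h_x\in\GSO(V)(\BA)$ with the same multiplier, representing $x$. Consider
$$
\int_C\int_{[\SL_{2,E}]}\int_{[\SO(V)]}\theta(g_1g_x,h_1h_x;\Phi)\,\vphi(g_1g_x)\ud h_1\ud g_1\ud x .
$$
It converges absolutely, because $\vphi$ has compact support and Lemma \ref{lem:reg} (1) applies to the finitely many translates of $\Phi$ involved. Integrating first over $g_1$ gives the left side of \eqref{eq:main}, up to a positive constant. Integrating first over $h_1$ and using Proposition \ref{pro:SW} gives the integral of Theorem \ref{thm:RS} at $s=0$, again up to a positive constant. This proves \eqref{eq:main}.

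By Theorem \ref{thm:shimizu} (2), the left side is nonzero for some data exactly when $\CP_D$ is nonzero on $\Pi^D$. By Proposition \ref{pro:sum}, the right side is nonzero for some data exactly when the central value and all the local multiplicities are nonzero.
\end{proof}

\section{An application to root numbers}\label{sec:end}

In this section Proposition \ref{pro:period} is used to find the sign for supercuspidal representations, which completes the proof of the main theorems.

\subsection{Globalization}

\begin{pro}\label{pro:globalize}
Let $S_0$ be a finite set of places, and let $\pi_v$ be a supercuspidal representation of $\PGL_2(E_v)$ for each $v\in S_0$. There are a quaternion algebra $D$ and infinitely many cuspidal $\Pi$ such that
\begin{enumerate}
\item $\Pi_v\simeq\pi_v$ for $v\in S_0$, and $\Pi_v$ is not supercuspidal for $v\notin S_0$;
\item $\CP_D$ is nonzero on $\Pi^D$, so that $L(\frac12,\Pi,\Sym^3)\neq0$.
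\end{enumerate}
\end{pro}
\begin{proof}
By Theorem \ref{thm:sum} we can choose $D$ with $m_{D_v}(\pi_v)=1$ for $v\in S_0$. We also require that the set $S_1$ of its ramified places outside $S_0$ be nonempty. Then $[G_D]$ and $[H_D]$ are compact. Write $G_v$ and $H_v$ for their local groups. Fix a place $v_0\notin S_0\cup S_1$ and a positive integer $n$ prime to $3$. Define $\xi=\prod_v\xi_v\in\CS(G_D(\BA_E))$ as follows.

For $v\in S_0$, let $\xi_v$ be a matrix coefficient of $\pi_v^{D}$ with nonzero integral over $H_v$. To see that one exists, take a nonzero invariant form $\ell$. By Schur orthogonality there are a matrix coefficient $\xi'$ and a vector $e$ with $\int_{G_v}\xi'(g)\ell(\pi_v^D(g)e)\ud g\neq0$. Integrating first over $H_v$ shows that some right translate of $\xi'$ has the required property.

For $v\in S_1$, let $\xi_v=1$. At $v_0$, let $U_n$ be the image in $G_{v_0}$ of $1+\varpi^n\mathrm{M}_2(\CO_{E_{v_0}})$. Let $\xi_{v_0}$ be supported on $U_n$ and given there by the character
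$$
1+\varpi^nX\mapsto\psi_0(X_{11}-X_{22}),
$$
where $\psi_0$ is a nontrivial character of the residue field. The valuation of $E_{v_0}$ is divisible by $3$ on $F_{v_0}^\times$, so $U_n\cap H_{v_0}\subset U_{n+1}$. Hence the integral of $\xi_{v_0}$ over $H_{v_0}$ is positive. At the remaining places, let $\xi_v$ be the characteristic function of the hyperspecial subgroup defined by a fixed maximal order.

Put $\vphi(g)=\sum_{\gamma\in G_D(E)}\xi(\gamma g)$. Then
$$
\int_{[H_D]}\vphi(h)\ud h=\sum_{\gamma\in G_D(E)/H_D(F)}\int_{H_D(\BA)}\xi(\gamma h)\ud h .
$$
As $[H_D]$ is compact, the cosets that contribute lie in a finite set independent of $n$. If $\gamma\notin H_D(F)$, then $\gamma\notin H_{v_0}$, because $E\cap F_{v_0}=F$. The closed set $\gamma H_{v_0}$ then misses $U_n$ for large $n$. So for large $n$ only the trivial coset remains, and the period of $\vphi$ is nonzero.

The function $\vphi$ has nonzero projection to only finitely many irreducible automorphic representations, and one of the projections has nonzero period. That representation has component $\pi_v^D$ for $v\in S_0$. It is trivial at $S_1$, and spherical outside $S_0\cup S_1\cup\{v_0\}$. At $v_0$ it contains the above character of $U_n$, which is a split fundamental stratum. By \cite[\S\S12.9, 14.2]{BH}, its component at $v_0$ has normalized level $n$ and is not supercuspidal. That component is not one dimensional, as the character does not factor through the determinant. So the representation is $\Pi^D$ for a cuspidal $\Pi$. This $\Pi$ satisfies (1) and (2), and different values of $n$ give different $\Pi$.
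\end{proof}

\subsection{The theorems}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Proposition \ref{pro:nonsc} we may assume that $\pi$ is supercuspidal. Write the local field as a completion $F_{v_1}$ of a rational function field $F$, and apply Proposition \ref{pro:globalize} with $S_0=\{v_1\}$ and $\pi_{v_1}=\pi$. By Proposition \ref{pro:period}, $m_{D_v}(\Pi_v)=1$ for all $v$. Since the central value is nonzero, the sign of the functional equation is $1$. Therefore
$$
\prod_v\eps(\tfrac12,\Sym^3\phi_{\Pi_v})=1=\prod_v\eps(D_v).
$$
For $v\neq v_1$ the two factors agree, by Proposition \ref{pro:nonsc}. Hence they agree at $v_1$. By Theorem \ref{thm:sum}, the multiplicity for the other quaternion algebra over $F_{v_1}$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Assume (2). Proposition \ref{pro:period} gives (1), and Theorem \ref{thm:local} then determines every $\eps(D_v)$, and hence $D$. Conversely, assume (1). The local root numbers are almost all equal to $1$ and their product is $1$. So there is a quaternion algebra $D$ over $F$ with $\eps(D_v)=\eps(\frac12,\Sym^3\phi_{\Pi_v})$ for all $v$. By Theorem \ref{thm:local}, $m_{D_v}(\Pi_v)=1$ for all $v$, and Proposition \ref{pro:period} gives (2).
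\end{proof}

\appendix

\section{Calculation of the local integral}\label{sec:app}

In this appendix $F$ is local, and we prove parts (1) and (2) of Proposition \ref{pro:zeta}.

\subsection{The section on the open orbit}

For $x\in E^\times$ of valuation $j$, put $\|x\|=q^{-\lfloor j/3\rfloor}$. This is the norm on the $F$-vector space $E$ with unit ball $\CO_E$. It induces norms on $E\oplus E$ and on exterior powers over $F$. Let $\|x\|^*$ be the operator norm of the form $y\mapsto\lambda(xy)$. It is comparable to $\|x\|$, and equal to it when $\CO_E$ is self-dual.

Choose $e\in E$ with $\lambda(e)=1$, and $\eta\in\wedge^2E_0$ with $\|\eta\wedge e\|=1$. Then $y_0=(1,0)\wedge(0,\eta)$ generates $\wedge^3Y_0$. For $g\in\wt G$, put
$$
\Delta(g)=|\det g|^{3/2}\,\|y_0g\|^{-1}.
$$
This is a function on $G$, right invariant under $\PGL_2(\CO_E)$. For unramified data, $f_s(\delta g)=\Delta(g)^{s+2}$. In general $|f_s(\delta g)|\ll\Delta(g)^{\mathrm{Re}(s)+2}$, locally uniformly in $s$, since $P\bs\GSp$ is compact.

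\begin{lem}\label{lem:norm}
For $g=u(b)\diag(a,d)\in\wt G$,
$$
\|y_0g\|=|d|_E\max\big(\|a\|\,\|d^{-1}\|^*,\ |\lambda(b)|\big).
$$
\end{lem}
\begin{proof}
We have $y_0g=(a,bd)\wedge(0,\eta d)$, where $\eta d$ is the image of $\eta$ under multiplication by $d$. The plane $E_0d$ is the kernel of $y\mapsto\lambda(d^{-1}y)$. So the distance from $yd$ to this plane is $|\lambda(y)|/\|d^{-1}\|^*$. As $\|\eta d\wedge ed\|=|d|_E$, it follows that $\|\eta d\|=|d|_E\|d^{-1}\|^*$. The norm of $y_0g$ is the product of $\|\eta d\|$ and the distance from $(a,bd)$ to $0\oplus E_0d$. That distance is $\max(\|a\|,|\lambda(b)|/\|d^{-1}\|^*)$.
\end{proof}

The element $\diag(\varpi^j,1)$ of $G$ is represented in $\wt G$ by $g_j=\diag(\varpi^{2j},\varpi^j)$. Set
$$
m_j=\lfloor2j/3\rfloor-\lceil j/3\rceil\leq j/3 .
$$
By Lemma \ref{lem:norm}, with $x=\lambda(b)$,
\begin{equation}\label{eq:Delta}
\Delta(u(b)g_j)=q^{-j/2}\max(q^{-m_j},|x|)^{-1}
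\end{equation}
when $\CO_E$ is self-dual. In general this holds up to bounded factors. In the Iwasawa coordinates $(x,j,k)$, the measure on $N_0\bs G$ is $q^j\ud x\ud k$.

\subsection{Convergence}\label{sec:conv}

Since $\pi$ is tempered, $|W(g_jk)|\ll(1+|j|)q^{-j/2}$, and $W(g_jk)=0$ for sufficiently negative $j$. Put $\sigma=\mathrm{Re}(s)+2$. For $\sigma>1$,
$$
\int_F\max(q^{-m},|x|)^{-\sigma}\ud x\ll q^{m(\sigma-1)} .
$$
By \eqref{eq:Delta}, the $j$-th term of the integral of absolute values is
$$
\ll(1+|j|)\,q^{-(\sigma-1)(j/2-m_j)}\leq(1+|j|)\,q^{-(\sigma-1)j/6}.
$$
This proves Proposition \ref{pro:zeta} (1). For unramified data and $\sigma\geq13$ the implied constants are absolute, only $j\geq0$ occurs, and the term $j=0$ is $1+O(q^{1-\sigma})$. The integral of absolute values is then $1+O(q^{-2})$. This gives the global convergence used in the proof of Theorem \ref{thm:RS}.

\subsection{The unramified integral}

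Let $A\in\SL_2(\BC)$ be the Satake parameter of $\pi$, and put $\chi_j=\tr\,\Sym^jA$. Then $W(u(b)g_j)=\psi(x)q^{-j/2}\chi_j$ for $j\geq0$, and it is zero for $j<0$. Put $z=s+2$. We have
$$
\max(q^{-m},|x|)^{-z}=(1-q^{-z})\sum_{i\leq m}q^{iz}\,\mathbf{1}_{|x|\leq q^{-i}} .
$$
The integral of $\psi$ over the ball $|x|\leq q^{-i}$ is $q^{-i}$ for $i\geq0$, and zero for $i<0$. With $X=q^{-(s+1)/2}$, it follows from \eqref{eq:Delta} that
\begin{equation}\label{eq:series}
Z(W,f_s)=(1-q^{-s-2})\sum_{j\geq0}\ \sum_{0\leq i\leq m_j}\chi_jX^{j-2i}.
\end{equation}
For $j=3k$, $3k+1$, $3k+2$ we have $m_j=k$, $k-1$, $k$ respectively. So $i\leq m_j$ holds exactly when $j-3i$ is a non-negative integer different from $1$. Such an integer can be written in a unique way as $2l+3r$ with $l\geq0$ and $r\in\{0,1\}$. The double sum in \eqref{eq:series} is therefore
\begin{equation}\label{eq:covariants}
\sum_{i,l\geq0}\ \sum_{r=0,1}\chi_{3i+2l+3r}\,X^{i+2l+3r}.
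\end{equation}

On the other hand,
$$
L(\tfrac{s+1}2,\Sym^3\phi_\pi)=\sum_{n\geq0}\tr\,\Sym^n(\Sym^3A)\,X^n .
$$
The multiplicity of $\Sym^j$ in $\Sym^n(\Sym^3)$ is the dimension of the space of covariants of degree $n$ and order $j$ of a binary cubic over $\BC$. By Cayley's classical description (see \cite[Chapter 2]{Ol}), the algebra of covariants is generated by the cubic, its Hessian, their Jacobian and the discriminant. Their degrees and orders are $(1,3)$, $(2,2)$, $(3,3)$ and $(4,0)$. The only relation expresses the square of the Jacobian in terms of the other three. Hence the $L$-factor is the product of $(1-X^4)^{-1}$ and the series \eqref{eq:covariants}. Since $X^4=q^{-2s-2}$, Proposition \ref{pro:zeta} (2) follows from \eqref{eq:series}.

\end{document}
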